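\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Mlt}{\operatorname{Mlt}}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}

\begin{center}
{\Large \bf A short proof of Sylow's theorem\\[4pt] for Moufang loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Grishkov and Zavarnitsine decides from the composition factors
whether a finite Moufang loop has a $p$-Sylow subloop. We prove it by counting
orbits in the loop itself. We then give a short derivation of their formula for
the largest order of a $p$-subloop.
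\end{abstract}

\section{Introduction}

Finite Moufang loops satisfy Lagrange's theorem \cite{gz_lagr,gag_hall}, and
those of odd order have Sylow and Hall subloops \cite{gla}. In general, however,
Sylow subloops need not exist. The simple Paige loop $M(q)$ has no element of
prime order $p$ when $p$ divides $(q^2+1)/\gcd(2,q-1)$, although such a prime
divides $|M(q)|$. Grishkov and Zavarnitsine \cite{gz_syl} proved that a finite
Moufang loop has a $p$-Sylow subloop exactly when none of its composition
factors is a Paige loop of this kind. Gagola \cite{gag_dev} showed that every
$p$-subloop then lies in a $p$-Sylow subloop, and studied the conjugacy of the
associated subgroups in a group with triality \cite{gag_conj}.

The purpose of this paper is to give a short proof of the existence criterion
(Theorem \ref{main} below). The proof in \cite{gz_syl} is an induction in a
group with triality. It uses Lagrange's theorem for Moufang loops, invariant
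Sylow subgroups of $P\Omega_8^+(q)$ found with the help of \cite{kle}, and the
indecomposable modules for the symmetric group of degree $3$. We replace all of
this by a direct proof of the following statement.

\begin{theoremL}\label{ext}
Let $N$ be a normal subloop of a finite Moufang loop $M$. If both $N$ and $M/N$
have $p$-Sylow subloops, then so does $M$.
\end{theoremL}

The proof of Theorem \ref{ext} needs only the basic properties of Moufang loops
and the classical fact that a Moufang $p$-loop has a $p$-group as its
multiplication group. The classification of simple Moufang loops enters
afterwards, and in the Paige loops we write the Sylow subloops down.

Our model is the familiar argument for groups, in which a $p$-subgroup acts on
its own cosets and a fixed coset produces a larger $p$-subgroup. The cosets of a
subloop $P$ may overlap, so we count instead the orbits of the group generated
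by the left and right translations by elements of $P$. The closest earlier work
in method is Dr\'apal's elementary proof that Moufang $p$-loops are nilpotent
\cite{dra}, which is built on the same group. Lemma \ref{pgroup} is due to him,
and we claim no novelty for the enlargement step in Lemma \ref{short} either.
What we add is the observation that these orbits, counted outside the subloop
$PN$, prove Theorem \ref{ext}.

The proof of the criterion is complete at the end of Section \ref{sec_proof}.
In the last section we recover two further results of \cite{gz_syl}: the
existence of quasi-$p$-Sylow subloops for all primes $p$, and the version of
Sylow's theorem for groups with triality. Only there do we work with triality.

\section{Preliminaries}

Throughout, $M$ is a finite Moufang loop, $p$ is a prime, and $n_p$ is the
largest power of $p$ dividing $n$. A {\it $p$-loop} is a loop whose order is a
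power of $p$. A subloop of $M$ is {\it $p$-Sylow} if its order is $|M|_p$.

The following basic facts can be found in \cite[Chapters IV and VII]{bru}. The
isomorphism theorems and the Jordan--H\"older theorem hold for finite loops. Any
two elements of $M$ generate a group, and for all $a,x,y\in M$ we have
\begin{align}
ax\cdot ya&=a(xy)a, \label{m1}\\
xa^{-1}\cdot aya&=xy\cdot a. \label{m2}
\end{align}
We write maps on the right and put $yL_x=xy$, $yR_x=yx$. The permutations $L_x$
and $R_x$ commute, and $L_{x^n}=L_x^n$, $R_{x^n}=R_x^n$. Every cycle of $L_x$
has length equal to the order of $x$, so this order divides $|M|$. The group
generated by all $L_x$ and $R_x$ is denoted by $\Mlt(M)$.

We quote two theorems, both of which are also used in \cite{gz_syl}.

\begin{itemize}
\item[(G)] {\it If $P$ is a Moufang $p$-loop, then $\Mlt(P)$ is a $p$-group.}
This is due to Glauberman \cite{gla} and to Glauberman and Wright \cite{gw};
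see \cite[Theorem 5.2]{dv} for this formulation and \cite{dra} for an elementary
proof.
\item[(L)] {\it A finite simple Moufang loop is a group or a Paige loop $M(q)$.}
This is due to Liebeck \cite{lie} and depends on the classification of finite
simple groups.
\end{itemize}

Let us recall the construction of $M(q)$; see \cite[Sections 3 and 4]{nv}. Let
$B$ be the algebra of $2\times 2$ matrices over $\F_q$, and let $\bar a$ be the
adjugate of $a\in B$. The split Cayley algebra is $B\oplus Bj$, with product
\begin{equation}\label{cd}
(a+bj)(c+ej)=(ac-\bar e b)+(ea+b\bar c)j
\end{equation}
and with norm $\det a+\det b$ for the element $a+bj$. Its elements of norm $1$,
taken modulo $\pm1$, form $M(q)$. With $d=\gcd(2,q-1)$, we have
$$|M(q)|=q^3(q^4-1)/d=q^2(q^2+1)\,|PSL_2(q)|.$$
The next lemma is Lemma 1 of \cite{gz_syl}. We use the same subloops, but read
them off from (\ref{cd}).

\begin{lemma}\label{paige}
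If $p$ divides $(q^2+1)/d$, then $p>3$ and $M(q)$ has no element of order $p$.
For all other $p$, the loop $M(q)$ has a $p$-Sylow subloop.
\end{lemma}

{\it Proof.} An element of norm $1$ is a unit in an associative subalgebra of
dimension at most $2$, so its order divides $q(q^2-1)$. This number is a
multiple of $6$ and is coprime with the odd number $(q^2+1)/d$. The first
assertion follows.

Now let $p\nmid(q^2+1)/d$, and let $U$ be a Sylow $p$-subgroup of $SL_2(q)$. In
each case below, the given set consists of elements of norm $1$, is closed under
(\ref{cd}), and has an image of order $|M(q)|_p$ in $M(q)$.

If $p$ is odd and $p\nmid q$, take $U$.

If $p=2$ and $q$ is odd, take $U\cup Uj$. Here $-1\in U$, and $\bar u=u^{-1}$
for $u\in U$. The image has order $|U|=2\,|PSL_2(q)|_2$.

If $p\mid q$, take $U+Ij$, where $I$ is the right ideal of matrices with zero
second row. Here $\bar eb=0$ for $b,e\in I$. The image has order $q^3$.
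$\blacktriangle$

\medskip
{\it Definition} \cite{gz_syl}. We say that $p$ is a {\it Sylow prime} for $M$
if $M$ has no composition factor $M(q)$ with $p\mid (q^2+1)/\gcd(2,q-1)$.

\begin{theorem}[Grishkov and Zavarnitsine]\label{main}
For a finite Moufang loop $M$ and a prime $p$, the following are equivalent:

(i) $M$ has a $p$-Sylow subloop;

(ii) $p$ is a Sylow prime for $M$.
\end{theorem}

In particular, $2$-Sylow and $3$-Sylow subloops always exist.

\section{Orbits of a $p$-subloop}

In this section $P$ is a $p$-subloop of $M$. By a {\it $P$-orbit} we mean an
orbit on $M$ of the group
$$\Mlt_M(P)=\la L_a,R_a\mid a\in P\ra .$$
Every subloop containing $P$ is a union of $P$-orbits.

\begin{lemma}[Dr\'apal]\label{pgroup}
$\Mlt_M(P)$ is a $p$-group. Hence every $P$-orbit has length $p^i|P|$ for some
$i\geqslant0$, and $|P|$ divides $|M|$.
\end{lemma}

{\it Proof} (adapted from \cite[Theorem 5.4]{dv}). The triples
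$(\alpha,\beta,\gamma)$ of permutations of $M$ such that
$x\alpha\cdot y\beta=(xy)\gamma$ for all $x,y\in M$ form a group. By (\ref{m1})
and (\ref{m2}), it contains the $p$-elements
$$(L_a,\,R_a,\,L_aR_a),\qquad (R_a^{-1},\,L_aR_a,\,R_a),\qquad a\in P.$$
Let $A$ be the subgroup they generate. Restriction to $P$ maps $A$ into
$\Mlt(P)^3$, which is a $p$-group by (G).

Let $(\alpha,\beta,\gamma)$ lie in the kernel. Putting $y=1$ and then $x=1$
shows that $\alpha=\gamma=\beta$. This map is an automorphism of $M$ fixing $P$
pointwise, so it commutes with $L_a$ and $R_a$ for $a\in P$. Thus the kernel is
central and $A$ is nilpotent. Being generated by $p$-elements, $A$ is a
$p$-group, and so is its first projection $\Mlt_M(P)$.

Finally, the orbit of $x$ contains $xP$, so its length is a power of $p$ not
less than $|P|$. $\blacktriangle$

\medskip
An element in an orbit of the least possible length behaves like an element of
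the normalizer of a subgroup.

\begin{lemma}\label{short}
Suppose that the $P$-orbit of $x$ has length $|P|$. Then, for every
$y\in\la x\ra$, the set $\la y\ra P$ is a subloop of order
$|P|\cdot|\la y\ra:\la y\ra\cap P|$.
\end{lemma}

{\it Proof.} Put $X_n=x^nP$ for $n\in\mathbb{Z}$. The orbit of $x$ contains $xP$
and $Px$, and so equals both. Therefore $X_1=Px$ and $PX_1=X_1P=X_1$. Since
$L_x$ and $R_x$ commute, we get $X_n=Px^n$ and $x^nX_kx^n=X_{k+2n}$ for all $k$
and $n$. By (\ref{m1}),
\begin{equation}\label{prod}
X_mX_n=(x^nX_{m-n})(Px^n)=x^n(X_{m-n}P)x^n .
\end{equation}

We claim that $X_kP=X_k$ for all $k$. This holds for $k=0$ and $k=1$. If it
holds for $k-1$ and $k$, then $X_kX_1=X_{k+1}$ by (\ref{prod}), and for $a\in P$
the identity (\ref{m2}) gives
$$X_{k+1}a=(X_kX_1)a=(X_ka^{-1})(aX_1a)=X_kX_1=X_{k+1}.$$
As $x$ has finite order, the claim follows.

Now (\ref{prod}) reads $X_mX_n=X_{m+n}$. So the finite set $\la y\ra P$ is
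closed under multiplication and is a subloop. If $y^ma=y^nb$ with $a,b\in P$,
then $y^{m-n}=ba^{-1}\in P$. Thus $y^mP$ and $y^nP$ are disjoint unless
$y^{m-n}\in P$, in which case they coincide. This gives the order.
$\blacktriangle$

\section{Proof of the theorem}\label{sec_proof}

{\it Proof of Theorem \ref{ext}.} Replacing $M$ by the preimage of a $p$-Sylow
subloop of $M/N$, we may assume that $M/N$ is a $p$-loop. Choose a $p$-subloop
$P$ of $M$ that is maximal among those containing a $p$-Sylow subloop of $N$.
The number
$$r=\frac{|PN|}{|P|}=\frac{|N|}{|P\cap N|}$$
is an integer by Lemma \ref{pgroup}. It is coprime with $p$, since $|P\cap N|$
is a power of $p$ not less than $|N|_p$. So it suffices to show that $PN=M$.

Suppose not. Then $|M|=p^k|PN|$ with $k\geqslant1$. The set $M\setminus PN$ is a
union of $P$-orbits, and it has
$$(p^k-1)\,r\,|P|$$
elements, a number not divisible by $p|P|$. By Lemma \ref{pgroup}, some
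$x\notin PN$ lies in an orbit of length $|P|$. Let $y$ be the $p$-part of $x$ in
the cyclic group $\la x\ra$. Since $M/N$ is a $p$-loop, $yN=xN$, and hence
$y\notin P$. By Lemma \ref{short}, $\la y\ra P$ is a $p$-subloop properly
containing $P$, a contradiction. $\blacktriangle$

\medskip
Let $s_p(M)$ be the product of the numbers $|X|_p$, taken with multiplicity over
those composition factors $X$ of $M$ for which $p$ is a Sylow prime. Then
$s_p(M)=s_p(N)\,s_p(M/N)$ for every normal subloop $N$. Also, $s_p(M)=|M|_p$ if
and only if $p$ is a Sylow prime for $M$.

\medskip
{\it Proof of Theorem \ref{main}.} (ii) $\Rightarrow$ (i). By (L), Lemma
\ref{paige}, and Sylow's theorem for groups, every composition factor of $M$ has
a $p$-Sylow subloop. Apply Theorem \ref{ext} along a composition series.

(i) $\Rightarrow$ (ii). It is enough to show that
\begin{equation}\label{bound}
|P|\leqslant s_p(M)\quad\text{for every $p$-subloop $P$ of $M$.}
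\end{equation}
Since $|P|=|P\cap N|\cdot|PN/N|$ for a normal subloop $N$, induction reduces
this to the case of simple $M$. If $p$ is a Sylow prime for $M$, then
(\ref{bound}) holds by Lemma \ref{pgroup}. Otherwise $P=1$ by Lemma \ref{paige}.
$\blacktriangle$

\section{Non-Sylow primes and groups with triality}

A subloop of order $s_p(M)$ is called {\it quasi-$p$-Sylow} \cite{gz_syl}. To
show that one always exists, we need some standard material from \cite{dor} and
\cite[Lemmas 1 and 2]{gz_tri}.

Let $G$ be a group with automorphisms $\rho,\sigma$ such that
$\rho^3=\sigma^2=(\rho\sigma)^2=1$. Put $S=\la\rho,\sigma\ra$ and
$\M(G)=\{g^{-1}g^\sigma\mid g\in G\}$. One calls $G$ a {\it group with triality}
if $mm^\rho m^{\rho^2}=1$ for all $m\in\M(G)$. In this case $\M(G)$ is a Moufang
loop under the operation
\begin{equation}\label{mult}
m\circ n=m^{-\rho}\,n\,m^{-\rho^2}=n^{-\rho^2}\,m\,n^{-\rho}.
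\end{equation}
Each $m\in\M(G)$ satisfies $m^\sigma=m^{-1}$ and has the same order in the loop
as in the group. Every finite Moufang loop arises in this way from a finite
group.

An $S$-invariant subgroup $H$ is called an {\it $S$-subgroup}. It satisfies
$\M(H)=\M(G)\cap H$, because $m=h^{-1}h^\sigma$ for $m\in\M(G)$ and
$h=m^{\rho^2}$. If $H$ is also normal, then $\M(H)$ is a normal subloop and
$\M(G)/\M(H)\cong\M(G/H)$. We quote two further facts.

\begin{itemize}
\item[(D)] {\it Let $T$ be a finite group with triality that has no normal
$S$-subgroups other than $1$ and $T$. If $\M(T)$ is not a group, then
$T\cong P\Omega_8^+(q)$ and $\M(T)\cong M(q)$ for some $q$.} See
\cite{dor,lie} or \cite[Section 6]{nv}.
\item[(O)] {\it $\Out(P\Omega_8^+(q))$ is the direct product of a cyclic group
and a symmetric group of degree $3$ or $4$.} See \cite{kle}.
\end{itemize}

\begin{theorem}[Grishkov and Zavarnitsine]\label{quasi}
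For every prime $p$, the largest order of a $p$-subloop of $M$ is $s_p(M)$.
\end{theorem}

{\it Proof.} In view of (\ref{bound}), we have to find a subloop of order
$s_p(M)$. Write $M=\M(G)$ with $G$ finite, and use induction on $|G|$. We may
assume that $G\ne1$. Let $V$ be a minimal normal $S$-subgroup of $G$, and put
$N=\M(V)$. Two cases arise.

(1) {\it $p$ is a Sylow prime for $N$.} By induction, $M/N$ has a subloop of
order $s_p(M/N)$. By Theorems \ref{main} and \ref{ext}, its preimage in $M$ has
a subloop of order $|N|_p\,s_p(M/N)=s_p(M)$.

(2) {\it $p$ is not a Sylow prime for $N$.} Then $p>3$. If $V$ were abelian, $N$
would be a group by (\ref{mult}). So $V$ is a direct product of nonabelian
simple groups, which are permuted by $G$ and by $S$. Apply (D) to the product of
the factors in each $S$-orbit. We find an $S$-invariant simple factor
$T\cong P\Omega_8^+(q)$ of $V$ such that $\M(T)\cong M(q)$ and $p$ is not a
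Sylow prime for $\M(T)$.

Take $1\ne m\in\M(T)$ and any $n\in M$. Since $n^{-\rho}=n^{\rho^2}n$, the
second equality in (\ref{mult}) can be written as
$$m^{-\rho}\cdot n\,m^{-\rho^2}n^{-1}=n^{-\rho^2}m\,n^{\rho^2}.$$
The right side lies in a single simple factor of $V$. The left side is the
product of nontrivial elements of $T$ and of $nTn^{-1}$. Hence $nTn^{-1}=T$.
Thus the $S$-subgroup $N_G(T)$ contains $M$, so that $\M(N_G(T))=M$. By
induction we may assume that $T$ is normal in $G$.

As in \cite{gz_syl}, we now pass to outer automorphisms. Put $C=C_G(T)$, a
proper normal $S$-subgroup of $G$. The group $G/TC$ embeds in $\Out(T)$, and
the elements of $\M(G/TC)$ become commutators there. By (O), they have order at
most $3$. By Lemma \ref{paige}, the loop $\M(TC/C)\cong M(q)$ has no element of
order $p$ either. Therefore $M/\M(C)$ has no element of order $p$, and the same
is true of its composition factors. Theorem \ref{main}, applied to these
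factors, gives $s_p(M/\M(C))=1$. So $s_p(M)=s_p(\M(C))$, and induction applied
to $C$ completes the proof. $\blacktriangle$

\medskip
Finally, we obtain the form of these results for groups with triality. It
contains condition (iii) of \cite[Theorem 2]{gz_syl}.

\begin{corollary}
Let $G$ be a group with triality such that $\M(G)=M$. Then $G$ has an
$S$-invariant $p$-subgroup $Q$ with $|\M(Q)|=s_p(M)$. If $p$ is a Sylow prime
for $M$, then $\M(Q)$ is a $p$-Sylow subloop.
\end{corollary}

{\it Proof.} Let $P$ be a subloop of order $s_p(M)$, and put
$Q=\la P^\rho\cup P^{\rho^2}\ra$. This group contains $P$ and is $S$-invariant.
Let $g\in Q$ act on $M$ by $m\mapsto g^{-1}mg^\sigma$. By (\ref{mult}), for
$a\in P$ the elements $a^\rho$ and $a^{\rho^2}$ act as $L_a$ and $R_a$. So $Q$
induces the $p$-group $\Mlt_M(P)$, and the orbit $\M(Q)$ of $1$ is $P$.

The kernel $K$ of this action is centralized by $\sigma$. Hence
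$Z=K\cap K^\rho\cap K^{\rho^2}$ is centralized by $S$, and $Q/Z$ is a finite
$p$-group. Since $Z$ is normal in $Q$, it is centralized by $g^{-1}g^\sigma$ for
every $g\in Q$, that is, by $P$. It is then centralized by $P^\rho$ and
$P^{\rho^2}$ as well. Thus $Z$ is central and $Q$ is nilpotent. Being generated
by finitely many $p$-elements, $Q$ is a finite $p$-group. $\blacktriangle$

\end{document}
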